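\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\sq{\operatorname{sq}}
\newcommand\cX{\mathcal X}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\eqd{\overset{\mathrm d}{=}}
\newcommand\indic[1]{\boldsymbol 1\{#1\}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\Uc{U^\circ}
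\newcommand\Umm{U^{--}}
\newcommand\Upm{U^{+-}}
\newcommand\Ump{U^{-+}}
\newcommand\gs{g_{\mathsf s}}
\newcommand\ga{g_{\mathsf a}}
\newcommand\ls{\lambda^{\mathsf s}}
\newcommand\la{\lambda^{\mathsf a}}
\newcommand\hg{\hat g}
\newcommand\cg{\check g}

\title{Cyclic and alternating $U$-statistics via the square wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Janson's limit theorems for cyclic
and alternating $U$-statistics of order 2 with arbitrary square integrable
kernels. The textbook argument for degenerate $U$-statistics is applied once,
to a stratified sample, and all the limits are then read off from the Fourier
series of the square wave.

In the singly alternating case we obtain slightly more: the degenerate limit
is given, for every kernel, by an explicit formula in singular values.
\end{abstract}

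\maketitle

\section{Introduction}\label{Sintro}

Let $X_1,X_2,\dots$ be i.i.d.\ with law $\nu$ on a measurable space $\cX$,
and let $f\in L^2(\cX^2,\nu\times\nu)$ be real. The asymptotic theory of the
$U$-statistic $\sum_{1\le i<j\le n}f(X_i,X_j)$ goes back to Hoeffding
\cite{Hoeffding}. Its limit is normal in the nondegenerate case, and is a
weighted sum of centred $\chi^2$ variables in the degenerate case; see
\cite{Gregory}, \cite[Section 5.5]{Serfling} for symmetric $f$ and
\cite{JW}, \cite[Chapter 11]{GHS} for asymmetric $f$.

Motivated by permutation statistics of Chebikin \cite{Chebikin} and
Even-Zohar \cite{writhe}, Janson \cite{Janson} introduced four variants. The
\emph{cyclic $U$-statistic} is
\begin{align}\label{Uc}
\Uc_n(f):=\sum_{i=1}^n\sum_{1\le j<n/2}f(X_i,X_{i+j}),
\end{align}
with indices taken modulo $n$. The \emph{bi-alternating} and the two
\emph{singly alternating $U$-statistics} are
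\begin{align}
\Umm_n(f)&:=\sum_{1\le i<j\le n}(-1)^{i+j}f(X_i,X_j),\\
\Upm_n(f)&:=\sum_{1\le i<j\le n}(-1)^{j}f(X_i,X_j),\\
\Ump_n(f)&:=\sum_{1\le i<j\le n}(-1)^{i+1}f(X_i,X_j).
\end{align}
The main results of \cite{Janson}, Theorems 4.1, 5.1, 6.1 and 6.3 there,
determine their asymptotic distributions. We prove every part of these
theorems under the original hypotheses, as Theorems \ref{TC}, \ref{TB},
\ref{TA} and \ref{TA2} below. (Two small slips in the statements are
corrected; see Remarks \ref{RC} and \ref{RA}.)

\subsection{The method}
The difficulty lies in the degenerate case. In \cite{Janson}, each statistic
is reduced to even $n$, and the observations are paired to produce an
ordinary $U$-statistic with an asymmetric kernel on $\cX^2\times\cX^2$. The
limit theorem for such statistics leads to an operator on
$L^2(\cX^2\times[0,1])$, which is restricted to an invariant subspace and
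written as a block system. The eigenvalues are finally found with the help of
three boundary value problems \cite[Lemmas 6.4, 6.5 and A.3]{Janson}.

These steps are not needed here. We label $X_i$ by a random position close to
$i/n$ and a sign, in such a way that the \emph{average} law of the labels is
exactly uniform. The usual proof for symmetric kernels then goes through
(Section \ref{SW}) and covers all the statistics, for even and odd $n$ alike.
The resulting kernels are diagonalized by inserting a single Fourier series,
that of $\sgn\sin\pi v$, at three scales: $2$ for $\Uc_n$, $1$ for $\Umm_n$
and $\frac12$ for $\Upm_n$ (Sections \ref{SC}--\ref{SA}). The only substantial
results taken from the literature are Lindeberg's central limit theorem and
the spectral theorem for Hilbert--Schmidt operators.

The last of the three calculations requires no symmetry of $f$. It gives the
formula \eqref{svlimit}, which is not in \cite{Janson}, and settles a small
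problem left open there (Section \ref{Sex}).

\subsection{Earlier work}
All four statistics are weighted $U$-statistics. General limit theorems for
these are due to O'Neil and Redner \cite{OR} and Major \cite{Major}; for
asymmetric statistics see also \cite[Chapter 11]{GHS} and the recent paper by
Barthel and Jentsch \cite[Theorem 4.16]{BJ}. We use none of these results,
but Proposition \ref{PW} is of the same kind, and we claim no novelty for the
principle behind it.

The proof of Lemma \ref{LY} follows the classical one in
\cite[Section 5.5.2]{Serfling}. Symmetrizing a kernel by an extra coordinate
in $[0,1]$ is a device from \cite[Remark 11.21]{GHS} and
\cite[Appendix A]{Janson}, where that coordinate is i.i.d.; we stratify it
instead and add a sign. Treating the stochastic area by Fourier series goes
back to L\'evy \cite{Levy}. Formula \eqref{cosh} and the case $m=1$ of Lemma
\ref{Lsq} correspond to \cite[Lemmas 2.5 and A.2]{Janson}, and \eqref{volt} is
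the classical singular value expansion of the Volterra operator; all three are
derived below.

\section{Preliminaries}\label{Sprel}

\subsection{Kernels and operators}
Let $S$ be a probability space and $h\in L^2(S\times S)$ a real kernel. We
write $\norm h$ for its $L^2$ norm and $T_h$ for the operator
$T_h\varphi(x):=\int h(x,y)\varphi(y)\dd y$. Further, $h^*(x,y):=h(y,x)$,
$h_{\mathsf s}:=\frac12(h+h^*)$ and $h_{\mathsf a}:=\frac12(h-h^*)$. Let
$\Lambda(h)$ be the multiset of nonzero eigenvalues of $T_h$; multiplicities
are counted everywhere, also in unions.

We use the spectral theorem in the following form
\cite[Sections VI.5--6]{RS}. If $h$ is symmetric or antisymmetric, then there
is a finite or infinite orthonormal sequence $(e_r)$ such that, in $L^2$,
\begin{align}\label{spec}
h(x,y)=\sum_r\lambda_re_r(x)\overline{e_r(y)},
\qquad \Lambda(h)=\{\lambda_r\},\qquad \sum_r|\lambda_r|^2=\norm h^2 .
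\end{align}
Conversely, any expansion of this form, with orthonormal $e_r$ and nonzero
$\lambda_r$, exhibits $\Lambda(h)$. For symmetric $h$, the $\lambda_r$ are
real and the $e_r$ can be chosen real. For antisymmetric $h$, the eigenvalues
form conjugate pairs, $\Lambda(h)=\{\pm\ii\la_q\}$ with $\la_q>0$, and so
$\sum_q(\la_q)^2=\frac12\norm h^2$. Finally, an arbitrary real $h$ has an
expansion
\begin{align}\label{svd}
h(x,y)=\sum_rs_r\varphi_r(x)\psi_r(y),
\end{align}
where $(\varphi_r)$ and $(\psi_r)$ are two real orthonormal sequences and
$s_r>0$ are the \emph{singular values} of $T_h$. When \eqref{spec} holds,
these are the numbers $|\lambda_r|$.

The interval $[0,1]$ carries Lebesgue measure, and $\{-1,1\}$ the uniform
probability measure. For a kernel $g$ on $\cX$, define kernels on
$\cX\times[0,1]$ by
\begin{align}
\hg\bigl((x,t),(y,u)\bigr)&:=\indic{t<u}g(x,y)+\indic{t>u}g(y,x),\\
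\cg\bigl((x,t),(y,u)\bigr)&:=\indic{t<u}g(x,y)-\indic{t>u}g(y,x).
\end{align}
Then $\hg$ is symmetric and $\norm{\hg}=\norm g$. Identities between functions
are understood a.e., and limits are taken as $n\to\infty$ unless stated
otherwise.

\subsection{Hoeffding's decomposition}
Put $\mu:=\E f(X_1,X_2)$, $f_1(x):=\E f(x,X_1)-\mu$ and
$f_2(y):=\E f(X_1,y)-\mu$, and define $g$ by
\begin{align}
f(x,y)=\mu+f_1(x)+f_2(y)+g(x,y).
\end{align}
(In \cite{Janson}, $g$ is called $f_{12}$.) The functions $f_1$ and $f_2$ have
mean zero, and $g$ has mean zero in each variable separately. In particular,
$\norm{f_k}^2=\Var f_k(X_1)$ and $\norm g^2=\Var g(X_1,X_2)$. If $f$ is
symmetric, then $f_1=f_2$ and $g$ is symmetric. If $f$ is antisymmetric, then
$\mu=0$, $f_1=-f_2$ and $g$ is antisymmetric.

Each of our statistics has the form $U=\sum_{i\ne j}a_{ij}f(X_i,X_j)$, with
$1\le i,j\le n$. Let $b_i:=\sum_{j\ne i}a_{ij}$ and
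$c_i:=\sum_{j\ne i}a_{ji}$. Then $\E U=\mu\sum_ib_i$ and $U-\E U=L_n+Q_n$,
where
\begin{align}\label{LQ}
L_n:=\sum_{i=1}^n\bigl(b_if_1(X_i)+c_if_2(X_i)\bigr),
\qquad Q_n:=\sum_{i\ne j}a_{ij}g(X_i,X_j).
\end{align}
The variables $g(X_i,X_j)$ are orthogonal to $L_n$, and those belonging to
different sets $\{i,j\}$ are orthogonal to each other. Hence
$\E Q_n^2\le2\norm g^2\sum a_{ij}^2$ for any real weights. For our statistics,
$a_{ij}a_{ji}=0$, and thus
\begin{align}\label{var}
\Var U=\Var L_n+\Var Q_n,\qquad \Var Q_n=\norm g^2\sum_{i\ne j}a_{ij}^2 .
\end{align}
Moreover, if $|b_i|,|c_i|\le Cn^\gamma$ for some constants $C$ and $\gamma$,
then
\begin{align}\label{clt}
n^{-2\gamma-1}\Var L_n\to\sigma^2
\quad\Longrightarrow\quad n^{-\gamma-1/2}L_n\dto N(0,\sigma^2).
\end{align}
Indeed, the $i$th normalized summand is at most
$Cn^{-1/2}(|f_1|+|f_2|)(X_i)$ in absolute value, so Lindeberg's condition
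holds.

\subsection{The limit distributions}
The letters $\zeta$, $\vartheta$, $\eta$, with or without subscripts, denote
independent random variables such that $\zeta$ is standard normal and
\begin{align}
\E e^{\ii z\vartheta}=(\cosh z)^{-1/2},\qquad
\E e^{\ii z\eta}=(\cosh z)^{-1},\qquad z\in\mathbb R.
\end{align}
Thus $\eta$ is distributed as L\'evy's stochastic area, $\vartheta$ is
symmetric, $\vartheta_1+\vartheta_2\eqd\eta$, $\Var\vartheta=\frac12$ and
$\Var\eta=1$.

For a square summable multiset $\Lambda=\{\lambda_r\}$ of real numbers, let
\begin{align}
W(\Lambda):=\sum_r\tfrac12\lambda_r(\zeta_r^2-1).
\end{align}
The series converges in $L^2$ and has variance $\frac12\sum_r\lambda_r^2$.
Taking a union of multisets corresponds to adding independent variables. The
key example is
\begin{align}
D:=\bigl\{2/(\pi k):k\in\mathbb Z\text{ odd}\bigr\}.
\end{align}
A pair $\pm\lambda$ contributes the factor $(1+\lambda^2z^2)^{-1/2}$ to the
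characteristic function, so Euler's product for $\cosh$ gives
\begin{align}\label{cosh}
\E e^{\ii zW(D)}=\prod_{k>0\text{ odd}}
\Bigl(1+\frac{4z^2}{\pi^2k^2}\Bigr)^{-1/2}=(\cosh z)^{-1/2}.
\end{align}
Consequently, \emph{a copy of $sD$ in $\Lambda$ contributes $s\vartheta$ to
$W(\Lambda)$, and two copies contribute $s\eta$.}

\subsection{The square wave}
The function $\sq(v):=\sgn\sin\pi v$ has the Fourier series
\begin{align}\label{sq}
\sq(v)=\sum_{k\in\mathbb Z\text{ odd}}\frac{2}{\pi\ii k}e^{\pi\ii kv}
=\sum_{k>0\text{ odd}}\frac4{\pi k}\sin\pi kv .
\end{align}
It converges in $L^2$ on bounded intervals, and therefore in $L^2([0,1]^2)$
after any substitution $v=m(u\pm t)$ with $m>0$.

\begin{lemma}\label{Lsq}
Let $h$ be a real antisymmetric kernel on $\cX$ with
$\Lambda(h)=\{\pm\ii\la_q\}$, and let $m\in\{1,2\}$. The symmetric kernel
$H:=h(x,y)\sq(m(u-t))$ on $\cX\times[0,1]$ has an expansion \eqref{spec} in
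functions of the form $e(x)e^{-\pi\ii kmt}$ with $k$ odd, and
$W(\Lambda(H))\eqd\sum_q\la_q\eta_q$.
\end{lemma}

\begin{proof}
The functions $\chi_k(t):=e^{-\pi\ii kmt}$, $k$ odd, are orthonormal on
$[0,1]$, and \eqref{sq} says that
$\sq(m(u-t))=\sum_k\frac2{\pi\ii k}\chi_k(t)\overline{\chi_k(u)}$.
Multiply this by the expansion \eqref{spec} of $h$. The result is an expansion
of $H$ in the orthonormal functions $e_r(x)\chi_k(t)$, with coefficients
$\pm2\la_q/(\pi k)$. These form two copies of $\la_qD$ for each $q$.
\end{proof}

\section{Weighted $U$-statistics}\label{SW}

The classical proof for degenerate symmetric kernels does not require
identically distributed observations. It is enough that their average law is
fixed.

\begin{lemma}\label{LY}
Let $(S,P)$ be a probability space and $K\in L^2(S\times S)$ a real symmetric
kernel. For each $n$, let $Y_1,\dots,Y_n$ be independent, with laws
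$P_1,\dots,P_n$ (which may depend on $n$) such that
\begin{gather}
\frac1n\sum_{i=1}^nP_i=P,\label{avg}\\
\int K(y,z)\dd P_i(y)=0\quad\text{for every $i$ and $P$-a.e.\ $z$}.
\label{deg}
\end{gather}
Then $n^{-1}\sum_{i<j}K(Y_i,Y_j)\dto W(\Lambda(K))$.
\end{lemma}

\begin{proof}
Expand $K$ as in \eqref{spec}, with real $e_r$. Since $P_i\le nP$, we may
integrate the identity $\lambda_re_r=T_Ke_r$ against $P_i$ and use Fubini's
theorem; by \eqref{deg} this gives $\E e_r(Y_i)=0$. Hence the tail $K_{>N}$ of
the expansion, consisting of the terms with $r>N$, also satisfies \eqref{deg}.
The variables $K_{>N}(Y_i,Y_j)$, $i<j$, are therefore orthogonal, and
\eqref{avg} yields
\begin{align}
\E\Bigl(\frac1n\sum_{i<j}K_{>N}(Y_i,Y_j)\Bigr)^2
\le\frac1{n^2}\sum_{i,j=1}^n\iint K_{>N}^2\dd P_i\dd P_j
=\sum_{r>N}\lambda_r^2 .
\end{align}
This tends to 0 as $N\to\infty$, uniformly in $n$, and the series defining
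$W(\Lambda(K))$ converges in $L^2$. So it suffices to treat finite expansions,
for which
\begin{align}\label{fin}
\frac1n\sum_{i<j}K(Y_i,Y_j)=\sum_r\frac{\lambda_r}2
\biggl(\Bigl(\frac1{\sqrt n}\sum_ie_r(Y_i)\Bigr)^2
-\frac1n\sum_ie_r(Y_i)^2\biggr).
\end{align}

Let $e=\sum_r\alpha_re_r$ with real $\alpha_r$. By \eqref{avg}, the centred
sum $n^{-1/2}\sum_ie(Y_i)$ has variance $\sum_r\alpha_r^2$, and its Lindeberg
sum equals $\int_{|e|>\kappa\sqrt n}e^2\dd P$, which tends to 0 for each
$\kappa>0$. Thus the sums $n^{-1/2}\sum_ie_r(Y_i)$ converge jointly to the
independent variables $\zeta_r$.

Next, $n^{-1}\sum_ih(Y_i)\to\int h\dd P$ in $L^1$ for every $h\in L^1(P)$.
For bounded $h$ this holds because the mean is $\int h\dd P$ and the variance
is $O(1/n)$. The general case follows by approximation, since
$\E|n^{-1}\sum_ih(Y_i)|\le\int|h|\dd P$. Taking $h=e_r^2$, we see that
\eqref{fin} converges in distribution to
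$\sum_r\frac12\lambda_r(\zeta_r^2-1)$.
\end{proof}

From now on, $S:=\cX\times[0,1]\times\{-1,1\}$ with the product measure $P$.
We write $(x,t,\eps)$ and $(y,u,\delta)$ for the two arguments of a kernel on
$S$.

\begin{proposition}\label{PW}
Let $w(v,\eps,\delta)$ be a bounded real function on
$\mathbb R\times\{-1,1\}^2$ that is constant in $v$ on each open interval
between consecutive multiples of $\frac12$. Let $Q_n$ be as in \eqref{LQ} with
$a_{ij}=w\bigl((j-i)/n,(-1)^i,(-1)^j\bigr)$. Then
$n^{-1}Q_n\dto W(\Lambda(K))$, where
\begin{align}\label{K}
K:=w(u-t,\eps,\delta)\,g(x,y)+w(t-u,\delta,\eps)\,g(y,x).
\end{align}
\end{proposition}

\begin{proof}
The subsets
\begin{align}
C_i:=\Bigl(\frac{i-1}n,\frac{i+1}n\Bigr)\times\{(-1)^i\},
\qquad1\le i\le n-1,
\end{align}
of $[0,1]\times\{-1,1\}$ are disjoint and have measure $1/n$ each. So the
complement $C_n$ of their union has measure $1/n$ too. Choose $(t_i,\eps_i)$
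uniformly in $C_i$, independently of each other and of the sample, and put
$Y_i:=(X_i,t_i,\eps_i)$. Then \eqref{avg} holds, and \eqref{deg} follows by
integrating first over $x$. Lemma \ref{LY} thus gives
$n^{-1}Q_n'\dto W(\Lambda(K))$, where
\begin{align}
Q_n':=\sum_{i<j}K(Y_i,Y_j)=\sum_{i\ne j}a'_{ij}g(X_i,X_j),
\qquad a'_{ij}:=w(t_j-t_i,\eps_i,\eps_j).
\end{align}
For $i<n$ we have $\eps_i=(-1)^i$ and $|t_i-i/n|<1/n$. Hence $a'_{ij}=a_{ij}$
unless $n\in\{i,j\}$ or $j-i$ is within distance 2 of a multiple of $n/2$.
There are $O(n)$ such pairs. Conditioning on the labels, we obtain
$\E(Q_n-Q_n')^2\le2\norm g^2\E\sum(a_{ij}-a'_{ij})^2=O(n)$, and the result
follows.
\end{proof}

\section{Cyclic $U$-statistics}\label{SC}

Let $d_n:=\floor{(n-1)/2}$, the number of terms in the inner sum in
\eqref{Uc}.

\begin{theorem}\label{TC}
Let $f\in L^2(\cX^2)$ be real and write $\Uc_n=\Uc_n(f)$.
\begin{enumerate}
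\item $\E\Uc_n=nd_n\mu=\frac12n^2\mu+O(n)$, and $2n^{-2}\Uc_n\pto\mu$.

\item Let $\sigma^2:=\frac14\norm{f_1+f_2}^2$, which vanishes only when
$f_1+f_2=0$. Then $n^{-3}\Var\Uc_n\to\sigma^2$ and
\begin{align}
n^{-3/2}\bigl(\Uc_n-\tfrac12n^2\mu\bigr)\dto N(0,\sigma^2).
\end{align}

\item Suppose that $f_1+f_2=0$. Then
$\Var\Uc_n=nd_n\norm g^2=\frac12n^2\norm g^2+O(n)$ and
\begin{align}\label{tc}
n^{-1}(\Uc_n-\E\Uc_n)\dto
W:=\sum_r\tfrac12\ls_r(\zeta_r^2-1)+\sum_q\la_q\eta_q,
\end{align}
where $\Lambda(\gs)=\{\ls_r\}$ and $\Lambda(\ga)=\{\pm\ii\la_q\}$ with
$\la_q>0$. Furthermore, $\sum_r(\ls_r)^2=\norm{\gs}^2$,
$\sum_q(\la_q)^2=\frac12\norm{\ga}^2$, and
\begin{align}\label{tcvar}
\Var W=\tfrac12\sum_r(\ls_r)^2+\sum_q(\la_q)^2=\tfrac12\norm g^2 .
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
Here $a_{ij}=\indic{\sin(2\pi(j-i)/n)>0}$ and $b_i=c_i=d_n$. This gives the
mean, and by \eqref{var},
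\begin{align}
\Var\Uc_n=nd_n^2\norm{f_1+f_2}^2+nd_n\norm g^2 .
\end{align}
Part (i) follows by Chebyshev's inequality. Since $\Var Q_n=O(n^2)$, part (ii)
follows from \eqref{clt} with $\gamma=1$.

In (iii), $L_n=0$. Apply Proposition \ref{PW} with $w=\indic{\sin2\pi v>0}$,
which equals $\frac12(1+\sq(2v))$ a.e. Since $\sq$ is odd, \eqref{K} becomes
\begin{align}
K=\gs(x,y)+\ga(x,y)\sq(2(u-t)).
\end{align}
Expand the first term by \eqref{spec} and the second by Lemma \ref{Lsq} with
$m=2$. The functions in the first expansion do not depend on $t$. Those in the
second contain a factor $e^{-2\pi\ii kt}$ with $k\ne0$, whose integral over
$[0,1]$ is zero. The two families are therefore orthogonal, so $\Lambda(K)$ is
the union of the two multisets of coefficients. This proves \eqref{tc}. The
remaining identities follow from \eqref{spec} and
$\norm g^2=\norm{\gs}^2+\norm{\ga}^2$.
\end{proof}

\begin{remark}\label{RC}
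The exact mean and variance are stated in \cite[Theorem 4.1]{Janson} with
$\floor{n/2}$ in place of $d_n$. This is one too large for even $n$, but the
asymptotic statements are unaffected.
\end{remark}

\section{Bi-alternating $U$-statistics}\label{SB}

\begin{theorem}\label{TB}
Let $f\in L^2(\cX^2)$ be real and write $\Umm_n=\Umm_n(f)$.
\begin{enumerate}
\item $\E\Umm_n=-\floor{n/2}\mu$, and $\binom n2^{-1}\Umm_n\pto0$.

\item $\Var\Umm_n=\frac12n^2\norm g^2+O(n)$, and with
$\{\lambda_r\}:=\Lambda(\hg)$,
\begin{align}
n^{-1}(\Umm_n-\E\Umm_n)\dto W:=\sum_r\tfrac12\lambda_r(\zeta_r^2-1).
\end{align}
Here $\Var W=\frac12\sum_r\lambda_r^2=\frac12\norm g^2$.

\item If $f$ is symmetric, then $\{\lambda_r\}=\Lambda(g)$ in \textup{(ii)}.

\item If $f$ is antisymmetric and $\Lambda(g)=\{\pm\ii\la_q\}$ with
$\la_q>0$, then $n^{-1}\Umm_n\dto\sum_q\la_q\eta_q$. The limit has variance
$\sum_q(\la_q)^2=\frac12\norm g^2$.

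\item Suppose that $g=0$. Let
$\sigma^2:=\frac12(\norm{f_1}^2+\norm{f_2}^2)$ for even $n$ and
$\sigma^2:=\frac12\norm{f_1+f_2}^2$ for odd $n$. Along each of the two
subsequences, $\Var\Umm_n=n\sigma^2+O(1)$ and
$n^{-1/2}(\Umm_n-\E\Umm_n)\dto N(0,\sigma^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Now $b_i=-\indic{n-i\text{ odd}}$, $c_i=-\indic{i\text{ even}}$ and
$\sum a_{ij}^2=\binom n2$. Hence $\sum_ib_i=-\floor{n/2}$, and $\Var L_n$
equals $\frac n2(\norm{f_1}^2+\norm{f_2}^2)$ for even $n$ and
$\frac{n-1}2\norm{f_1+f_2}^2$ for odd $n$. Together with \eqref{var} and
\eqref{clt} with $\gamma=0$, this gives (i), (v) and the variance of $\Umm_n$
in (ii). It also shows that $n^{-1}L_n\pto0$.

Apply Proposition \ref{PW} with $w=\eps\delta\indic{v>0}$, so that
\begin{align}
K=\eps\delta\,\hg\bigl((x,t),(y,u)\bigr).
\end{align}
Multiplying each function in the expansion \eqref{spec} of $\hg$ by $\eps$
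gives an expansion of $K$. Thus $\Lambda(K)=\Lambda(\hg)$, which proves (ii).
In (iii) we have $\hg=g(x,y)$, so an expansion of $g$ is also one of $\hg$.
In (iv) we have $\mu=0$ and $\hg=g(x,y)\sq(u-t)$, and Lemma \ref{Lsq} applies
with $m=1$.
\end{proof}

\section{Singly alternating $U$-statistics}\label{SA}

\begin{theorem}\label{TA}
Let $f\in L^2(\cX^2)$ be real and write $\Upm_n=\Upm_n(f)$.
\begin{enumerate}
\item $\E\Upm_n=(-1)^n\floor{n/2}\mu$.

\item With $\sigma^2:=\frac13\norm{f_2}^2$, we have
$n^{-3}\Var\Upm_n\to\sigma^2$ and
\begin{align}
n^{-3/2}(\Upm_n-\E\Upm_n)\dto N(0,\sigma^2).
\end{align}

\item Suppose that $f_2=0$. Then $\Var\Upm_n=\frac12n^2\norm g^2+O(n)$ and
\begin{align}\label{ta}
n^{-1}(\Upm_n-\E\Upm_n)\dto W:=\sum_r\tfrac12\lambda_r(\zeta_r^2-1),
\end{align}
where the $\lambda_r$ are the nonzero eigenvalues of the self-adjoint operator
\begin{align}\label{block}
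\frac12\begin{pmatrix}-T_{\hg}&T_{\cg}\\-T_{\cg}&T_{\hg}\end{pmatrix}
\end{align}
on $L^2(\cX\times[0,1])^2$, and
$\Var W=\frac12\sum_r\lambda_r^2=\frac12\norm g^2$. Moreover, if $s_r$ are the
singular values of $T_g$, then
\begin{align}\label{svlimit}
W\eqd\sum_rs_r\vartheta_r .
\end{align}

\item If $f_2=0$ and $f$ is symmetric, then $W\eqd\sum_r\ls_r\vartheta_r$,
where $\{\ls_r\}=\Lambda(f-\mu)$, and $\Var W=\frac12\sum_r(\ls_r)^2$.

\item If $f_2=0$ and $f$ is antisymmetric, then
$n^{-1}\Upm_n\dto W\eqd\sum_q\la_q\eta_q$, where
$\Lambda(f)=\{\pm\ii\la_q\}$ with $\la_q>0$, and $\Var W=\sum_q(\la_q)^2$.

\item If $f_2=0$ and $g=0$, then, with $\sigma_1^2:=\frac12\norm{f_1}^2$, we
have $\Var\Upm_n=n\sigma_1^2+O(1)$ and
$n^{-1/2}(\Upm_n-\E\Upm_n)\dto N(0,\sigma_1^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
This time $b_i=(-1)^n\indic{n-i\text{ odd}}$, $c_i=(-1)^i(i-1)$ and
$\sum a_{ij}^2=\binom n2$. Hence (i) holds, and
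$\Var L_n=\frac13n^3\norm{f_2}^2+O(n^2)$. If $f_2=0$, then
$\Var L_n=\floor{n/2}\norm{f_1}^2$. So \eqref{var} and \eqref{clt}, with
$\gamma=1$ and $\gamma=0$, give (ii), (vi) and the variance of $\Upm_n$ in
(iii); in (iii) we also have $n^{-1}L_n\pto0$.

Apply Proposition \ref{PW} with $w=\delta\indic{v>0}$, so that
\begin{align}\label{KA}
K=\delta\indic{t<u}g(x,y)+\eps\indic{t>u}g(y,x).
\end{align}
For $(\eps,\delta)=(-1,-1),(-1,1),(1,-1),(1,1)$ this equals
$-\hg,\cg,-\cg,\hg$, respectively. Each sign has probability $\frac12$, so
$T_K$ is the operator \eqref{block} when a function on $S$ is identified with
its restrictions to $\eps=-1$ and $\eps=1$. This proves \eqref{ta}, and
$\sum_r\lambda_r^2=\norm K^2=\norm g^2$.

To prove \eqref{svlimit}, note that on $[0,1]^2$, by \eqref{sq},
\begin{align}\label{volt}
\indic{t<u}
&=\tfrac12\sq\Bigl(\frac{u+t}2\Bigr)+\tfrac12\sq\Bigl(\frac{u-t}2\Bigr)
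=\sum_{k>0\text{ odd}}\frac4{\pi k}\cos\frac{\pi kt}2\,\sin\frac{\pi ku}2 .
\end{align}
Expand $g$ as in \eqref{svd}, and define for odd $k>0$
\begin{align}
A_{rk}(x,t,\eps):=\sqrt2\,\varphi_r(x)\cos\frac{\pi kt}2,\qquad
B_{rk}(x,t,\eps):=\sqrt2\,\eps\,\psi_r(x)\sin\frac{\pi kt}2 .
\end{align}
Each of the two families is orthonormal, and the factor $\eps$ makes them
orthogonal to each other. Hence the functions
$e^\pm_{rk}:=(A_{rk}\pm B_{rk})/\sqrt2$ are orthonormal. Write $A\otimes B$
for the kernel $A(x,t,\eps)B(y,u,\delta)$. Then \eqref{KA} and \eqref{volt}
give
\begin{align}
K&=\sum_{r,k}\frac{2s_r}{\pi k}
\bigl(A_{rk}\otimes B_{rk}+B_{rk}\otimes A_{rk}\bigr)
=\sum_{r,k}\frac{2s_r}{\pi k}
\bigl(e^+_{rk}\otimes e^+_{rk}-e^-_{rk}\otimes e^-_{rk}\bigr).
\end{align}
Thus $\Lambda(K)=\bigcup_rs_rD$, and \eqref{svlimit} follows from
\eqref{cosh}.

Parts (iv) and (v) are special cases of \eqref{svlimit}. In (iv), $g=f-\mu$,
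the singular values are $|\ls_r|$, and $\vartheta$ is symmetric. In (v),
$\mu=0$, $g=f$, and the singular values are the $\la_q$, each taken twice.
\end{proof}

\begin{theorem}\label{TA2}
We have $\E\Ump_n(f)=\floor{n/2}\mu$. Parts \textup{(ii)--(vi)} of Theorem
\ref{TA} remain true for $\Ump_n(f)$ when $f_1$ and $f_2$ are interchanged.
\end{theorem}

\begin{proof}
Reversing the sample shows that $\Ump_n(f)\eqd(-1)^n\Upm_n(f^*)$. Passing from
$f$ to $f^*$ interchanges $f_1$ and $f_2$ and replaces $g$ by $g^*$. This does
not change the singular values, and hence does not change the nonzero
eigenvalues $\bigcup_rs_rD$ of \eqref{block}. The factor $(-1)^n$ is harmless,
because all the limit laws in Theorem \ref{TA} are symmetric.
\end{proof}

\begin{remark}\label{RA}
In \cite[Theorem 6.1(iv)]{Janson} the operator is written $T_f$. It should be
$T_{f-\mu}$, as $f\equiv1$ shows; the proof there is carried out with $\mu=0$.
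\end{remark}

\section{An example}\label{Sex}

Let $X_1$ be a random vector in $\mathbb R^2$ whose coordinates are
independent and symmetric with variance 1, and let $f(x,y):=x_1y_2$. The joint
limit law of $n^{-1}\Upm_n(2f_{\mathsf s})$ and
$n^{-1}\Upm_n(2f_{\mathsf a})$ is asked for in \cite[Remark 8.3]{Janson}. For
real $\alpha$ and $\beta$, the kernel
\begin{align}
2\alpha f_{\mathsf s}+2\beta f_{\mathsf a}
=(\alpha+\beta)x_1y_2+(\alpha-\beta)x_2y_1
\end{align}
has mean zero in each variable, and its singular values are the nonzero
numbers among $|\alpha+\beta|$ and $|\alpha-\beta|$. By \eqref{svlimit} and
the Cram\'er--Wold device, the pair therefore converges to a limit with
characteristic function
\begin{align}
(\alpha,\beta)\mapsto
\bigl(\cosh(\alpha+\beta)\cosh(\alpha-\beta)\bigr)^{-1/2}.
\end{align}
This is the law of $(\vartheta_1+\vartheta_2,\vartheta_1-\vartheta_2)$.

\end{document}
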